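\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wt}{{\rm wt}_{SR}}

\title{Explicit codes at the list-decoding capacity of the rank and sum-rank metrics over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Random codes of square matrices can be list decoded from a fraction $\rho$ of rank errors at every rate below $(1-\rho)^2$. Matching them with explicit codes is an open problem, and the constructions in the literature that go beyond half the minimum distance use matrices that are far from square. In this work, the capacity is attained by explicit codes over large fields, for every shape of the matrices, every radius and any number of sum-rank blocks. Two results are given: 1) Roth's diagonal codes, of dimension exactly at capacity, have lists whose size is bounded independently of the field; 2) In exponentially large characteristic, an explicit subcode with a polynomial-time encoder, and with rate within $1/(L+1)+o(1)$ of capacity, has lists of size $L$ once a vanishing fraction of its codewords is discarded. Thus capacity is achieved with constant list size and vanishing error probability, without shared randomness and against an adversary who sees the codeword. The main tool is an effective algebraic independence theorem for shifted powers in finite fields. Small lists without discarding any codeword, and efficient decoding, are not obtained.

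\textbf{Keywords:} Algebraic independence, explicit constructions, list-decoding capacity, rank metric, square matrices, sum-rank metric.

\textbf{MSC:} 94B25; 94B65; 14G15.
\end{abstract}

\section{Introduction} \label{sec intro}

Codes in the rank metric \cite{delsarte, gabidulin, roth} correct adversarial errors in linearly coded networks \cite{silva}, and the sum-rank metric \cite{multishot} plays the same role when the network is used several times. Consider $m \times n$ matrices, with ratio $b = n/m \leq 1$. A Gabidulin code of rate $R$ corrects a fraction $(1-R)/2$ of rank errors, which is optimal for unique decoding. List decoding allows for much more. Ding \cite{ding} showed that the capacity at relative radius $\rho$ is
$$ (1-\rho)(1-b\rho), $$
and that random codes come within $\varepsilon$ of it with lists of size $O(1/\varepsilon)$. See \cite{resch} for random linear codes.

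Explicit codes are far behind. Square Gabidulin codes may have exponentially large lists \cite{wachter}, in some cases immediately after half the minimum distance \cite{raviv}. The subcodes of Guruswami, Wang and Xing \cite{gwx} are efficiently list decodable up to radius $1-R-\varepsilon$, but they need $b = O(\varepsilon^2)$. Related subcodes of linearized Reed-Solomon codes were recently given in \cite{shang}. The codes in \cite{liu, xing} go beyond the unique decoding radius for ratios up to $2/3$. Gabidulin codes with random evaluation points \cite{guo, yuan} reach the radius $1-R-\varepsilon$ with optimal lists, again for small $b$. In the square case $b = 1$, we know of no explicit family in the literature with positive rate and a non-trivial bound on the list size at some radius $\rho > 1/2$.

In this work, we attain the capacity explicitly, for all $b$ and $\rho$, when the field is large. For $n \times n$ matrices over $\F_q$ and radius $\rho n$, the results read as follows.
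\begin{enumerate}
\item
If $q \geq n$, Roth's diagonal code of rate exactly $(1-\rho)^2$ has lists of size $2^{O(n^2)}$, whatever the value of $q$ (Theorem \ref{th worst case}). This is $q^{o(n^2)}$, and it is at most $q$ once $\log q$ exceeds a constant times $n^2$.
\item
Fix $L$, and let $q = p^s$, where $s > 4(L+1)^3$ and $\log p$ is at least a certain polynomial in $n$. There is an explicit subcode of rate at least $(1-\rho)^2 - 1/(L+1) - 2/n^2$ in which all but a fraction $p^{-1/2}$ of the codewords form a code with lists of size $L$ (Theorem \ref{th main}).
\end{enumerate}

Over these fields, Item 2 solves the construction problem under the average error criterion, and also for every message if the encoder may toss coins (Corollary \ref{cor coding}). It does not solve the problem in its strongest form. We cannot identify the discarded codewords efficiently, our bound for the whole code is only that in Item 1, and we give no efficient decoder.

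Item 1 has a short proof. It combines Roth's code \cite{roth} with two standard facts, the finiteness of linear projections and B\'ezout's inequality, which were used in a similar way for evasive sets in \cite{dkl}. Item 2 is the main result. One symbol of each codeword is used as a seed that selects a subcode, and most seeds select a good one by a dimension count. Transmitting a seed is the idea of Ahlswede's elimination technique \cite{ahlswede}, and taking advice from the input appears in \cite{gw}. However, the seed cannot be protected in a short header, since an error of rank $t$ may overwrite any $t$ rows. Hence the adversary may build a list out of codewords with different seeds, related in any way. We exclude this by showing that, outside a small exceptional set, \textit{any} $L+1$ distinct seeds behave as algebraically independent elements (Theorem \ref{th independence}). The proof is an effective version, in large characteristic, of the differential argument of Ax \cite{ax}. The closest results that we know are the theorems on anomalous intersections with subtori in characteristic zero \cite{bmz, zilber}.

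The paper is structured as follows. Section \ref{sec prelim} contains the definitions and the capacity bound (Subsection \ref{subsec capacity}), and the facts on degrees that we need (Subsection \ref{subsec degrees}). In Section \ref{sec diagonal}, we bound the lists of diagonal codes. In Section \ref{sec independence}, we state (Subsection \ref{subsec statement}) and prove (Subsection \ref{subsec proof}) the independence theorem. In Section \ref{sec constant}, we study generic subcodes (Subsection \ref{subsec generic}) and give the main construction (Subsection \ref{subsec explicit}). Appendix \ref{app} adapts Item 1 to fields of constant size.

\section{List decoding and degrees of varieties} \label{sec prelim}

In this section, we fix the notation, recall the capacity bound (Subsection \ref{subsec capacity}) and collect standard tools from algebraic geometry (Subsection \ref{subsec degrees}).

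Fix positive integers $\ell$ and $n \leq m$, and set $M = \ell m n$. Fix also an integer radius $0 \leq t < \ell n$, and set $\rho = t/(\ell n)$ and $b = n/m$. We denote by $\K$ an algebraic closure of $\F_q$, and by $p$ its characteristic.

\subsection{The list-decoding capacity} \label{subsec capacity}

\begin{definition}[\textbf{Sum-rank weight \cite{multishot}}]
For $X = (X_1, X_2, \ldots, X_\ell) \in (\K^{m \times n})^\ell$, we set $\wt(X) = \sum_{i=1}^\ell {\rm Rk}(X_i)$. We denote by $\mathcal{B} \subseteq (\K^{m \times n})^\ell$ the set of words of weight at most $t$.
\end{definition}

The rank metric is the case $\ell = 1$, and the Hamming metric is the case $m = n = 1$. Note that $\mathcal{B}$ is a closed cone, defined by the minors of size $t+1$ of ${\rm diag}(X_1, X_2, \ldots, X_\ell)$.

\begin{definition}[\textbf{List decodability}]
A code $\mathcal{C} \subseteq (\F_q^{m \times n})^\ell$ is $(t,L)$-list decodable if, for every $Y \in (\F_q^{m \times n})^\ell$, at most $L$ codewords $X \in \mathcal{C}$ satisfy $\wt(Y-X) \leq t$. Its rate is $\log_q|\mathcal{C}|/M$.
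\end{definition}

Write $t = \ell r + a$, with $0 \leq a < \ell$, and define
\begin{equation}
N = (\ell - a)(m-r)(n-r) + a(m-r-1)(n-r-1). \label{eq N}
\end{equation}
Since $(m-x)(n-x)$ is convex in $x$, we have that $N/M \geq (1-\rho)(1-b\rho)$, with equality if $\ell = 1$. The next bound is the usual volume argument (see \cite{ding} for $\ell = 1$).

\begin{proposition} \label{prop converse}
If $\mathcal{C}$ is $(t,L)$-list decodable, then $|\mathcal{C}| \leq 4^\ell L q^N$.
\end{proposition}
\begin{proof}
There are at least $q^{r(n-r)} \prod_{i=0}^{r-1}(q^m - q^i) \geq q^{mn - (m-r)(n-r)}/4$ matrices of rank $r$ in $\F_q^{m \times n}$. Taking $a$ blocks of rank $r+1$ and $\ell - a$ blocks of rank $r$, we see that a ball of radius $t$ has at least $4^{-\ell} q^{M-N}$ words. The balls centered at the codewords cover each of the $q^M$ words at most $L$ times.
\end{proof}

\subsection{Degrees and valuations} \label{subsec degrees}

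The degree of a closed set $\mathcal{X} \subseteq \K^\nu$ is the sum of the degrees of all its irreducible components. We will use the following properties (see \cite{heintz} and \cite[Ch. 8]{bcs}).
\begin{enumerate}
\item[(D1)]
$\deg(\mathcal{X} \cap \mathcal{Y}) \leq \deg(\mathcal{X}) \deg(\mathcal{Y})$.
\item[(D2)]
The closure of a linear image of $\mathcal{X}$ has degree at most $\deg(\mathcal{X})$.
\item[(D3)]
If $\mathcal{X}$ is defined by any number of polynomials of degree at most $\delta$, where $\delta \geq 1$, then $\deg(\mathcal{X}) \leq \delta^\nu$.
\item[(D4)]
If $\mathcal{X} \neq \K^\nu$, then some non-zero polynomial of degree at most $\deg(\mathcal{X})$ vanishes on $\mathcal{X}$.
\end{enumerate}

Let now $\mathcal{X}$ be irreducible of positive dimension. By a \textit{valuation of $\mathcal{X}$}, we mean the order of vanishing along a prime divisor of the normalization of its projective closure. A non-zero rational function has non-zero value at only finitely many valuations, and a non-constant one has both a zero and a pole.

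\begin{lemma} \label{lemma valuations}
For such an $\mathcal{X}$ and any of its valuations $v$, the following hold:
\begin{enumerate}
\item
If a polynomial $f$ of degree at most $\delta$ is non-zero on $\mathcal{X}$, then $|v(f)| \leq \delta \deg(\mathcal{X})$.
\item
Let $f \in \K(\mathcal{X})$ be a quotient of polynomials of degree at most $\delta$, where $2 \delta \deg(\mathcal{X}) < p$. If $df = 0$, then $f \in \K$.
\item
If $\sum_j \gamma_j \, df_j/f_j = 0$, with $\gamma_j \in \K$ and $f_j \in \K(\mathcal{X})^*$, then $\sum_j \gamma_j v(f_j) = 0$ in $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Item 1, $f$ is a quotient of two forms of degree $\delta$. Each of them cuts an effective divisor of degree $\delta \deg(\mathcal{X})$ with respect to the hyperplane class, and every prime divisor has degree at least $1$.

In Item 2, $f$ is a $p$th power, since $\K$ is perfect. If $f \neq 0$, its values are multiples of $p$ of absolute value less than $p$, by Item 1. Thus they are all zero.

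For Item 3, choose a general point of the prime divisor. There the variety and the divisor are smooth, so a local equation $\tau$ of the divisor is part of a system of local parameters. Evaluate the relation on $\tau \, \partial/\partial \tau$ and restrict it to the divisor.
\end{proof}

\section{Lists of size independent of the field} \label{sec diagonal}

In this section, we show that a linear code whose minimum distance over $\K$ exceeds $t$ has bounded lists at radius $t$, and we recall codes of dimension $N$ with this property. For an $\F_q$-linear code $\mathcal{C}$, we write $\overline{\mathcal{C}}$ for its span over $\K$.

\begin{proposition} \label{prop finite}
Let $\mathcal{C}$ be a linear code with $\overline{\mathcal{C}} \cap \mathcal{B} = \{ 0 \}$. For every $Y \in (\K^{m \times n})^\ell$, at most $4^M$ words $X \in \overline{\mathcal{C}}$ satisfy $\wt(Y-X) \leq t$.
\end{proposition}
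\begin{proof}
We need to bound $\mathcal{B} \cap (Y + \overline{\mathcal{C}})$. The projective points $(E : \lambda)$ with $E \in \mathcal{B}$ and $E - \lambda Y \in \overline{\mathcal{C}}$ form a closed set which, by hypothesis, misses the hyperplane $\lambda = 0$. Hence this set is finite. By (D1), it has at most $\deg(\mathcal{B})$ points.

Now, $\mathcal{B}$ is a union of at most $(n+1)^\ell \leq 2^M$ sets of the form $\{ {\rm Rk}(X_i) \leq r_i \textrm{ for all } i \}$. Each one is a projection of the variety given by the $M$ equations $X_i = U_i V_i$ of degree at most $2$, where $U_i \in \K^{m \times r_i}$ and $V_i \in \K^{r_i \times n}$. By (D1) and (D2), we conclude that $\deg(\mathcal{B}) \leq 4^M$.
\end{proof}

For $-m < k < n$, the $k$th diagonal of an $m \times n$ matrix is formed by the entries $(i,j)$ with $j - i = k$. Let $d_k$ be its length. For $\ell = 1$, the following definition and lemma are due to Roth \cite{roth}.

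\begin{definition}[\textbf{Diagonal codes}] \label{def diagonal}
For each $k$, let $\mathcal{H}_k \subseteq \F_q^{\ell d_k}$ be a linear code with no non-zero word of Hamming weight at most $t$. The associated diagonal code consists of the words $X \in (\F_q^{m \times n})^\ell$ such that, for every $k$, the concatenation of the $k$th diagonals of $X_1, X_2, \ldots, X_\ell$ lies in $\mathcal{H}_k$.
\end{definition}

\begin{lemma} \label{lemma diagonal}
Every diagonal code $\mathcal{C}$ satisfies $\overline{\mathcal{C}} \cap \mathcal{B} = \{ 0 \}$.
\end{lemma}
\begin{proof}
Let $X \in \overline{\mathcal{C}}$ be non-zero, and let $k$ be least such that some block has a non-zero $k$th diagonal. Extending scalars preserves the minimum Hamming distance, so the $k$th diagonals have more than $t$ non-zero entries in total. In each block, the rows and columns of these entries form a triangular submatrix with non-zero diagonal. Thus $\wt(X) > t$.
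\end{proof}

If $q \geq \ell n$, we denote by $\mathcal{R}$ the diagonal code in which $\mathcal{H}_k$ is a Reed-Solomon code of dimension $(\ell d_k - t)_+$, where $x_+ = \max\{ x, 0 \}$.

\begin{theorem} \label{th worst case}
If $q \geq \ell n$, then $\mathcal{R}$ has dimension $N$ and is $(t, 4^M)$-list decodable.
\end{theorem}
\begin{proof}
Deleting the first $r$ entries of each diagonal amounts to deleting the first $r$ rows and columns, hence $\sum_k (d_k - r)_+ = (m-r)(n-r)$. Moreover,
$$ (\ell d_k - t)_+ = (\ell - a)(d_k - r)_+ + a (d_k - r - 1)_+ . $$
Summing over $k$ gives (\ref{eq N}). The list size follows from Proposition \ref{prop finite} and Lemma \ref{lemma diagonal}.
\end{proof}

By Proposition \ref{prop converse}, one more dimension would force lists of size at least $q/4^\ell$. In the Hamming case, the finiteness above reduces to interpolation: a Reed-Solomon codeword in the list is determined by its set of agreements with $Y$.

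\section{Algebraic independence of shifted powers} \label{sec independence}

In this section, we prove the result that will allow us to handle several seeds at once. It does not involve codes.

\subsection{Statement and first reduction} \label{subsec statement}

\begin{theorem}[\textbf{Independence of shifted powers}] \label{th independence}
For every $g \geq 1$, there is a computable integer $c = c(g)$ with the following property. Let $\Delta$, $D$ and $s$ be integers, and let $p$ be a prime, with
\begin{equation}
\Delta \geq 2, \qquad D \geq \Delta^c, \qquad p > D^c, \qquad s > 4g^3. \label{eq hypotheses}
\end{equation}
Let $q = p^s$ and $\F_q = \F_p(\beta)$. For every non-zero $P \in \F_q[T_1, T_2, \ldots, T_g]$ of degree at most $\Delta$, there is a set $\mathcal{E} \subseteq \F_p$ with $|\mathcal{E}| \leq D^{2g}$ such that
$$ P \left( (u_1 + \beta)^D, (u_2 + \beta)^D, \ldots, (u_g + \beta)^D \right) \neq 0, $$
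for all pairwise distinct $u_1, u_2, \ldots, u_g \in \F_p \setminus \mathcal{E}$.
\end{theorem}

The point is that the conclusion holds for all tuples avoiding $\mathcal{E}$, and not only for most tuples. We will deduce it from the following geometric statement.

\begin{proposition} \label{prop components}
For a suitable computable $c = c(g)$, assume (\ref{eq hypotheses}). Let $\beta_1, \beta_2, \ldots, \beta_s \in \K$ be distinct, and let $P_1, P_2, \ldots, P_s \in \K[T_1, T_2, \ldots, T_g]$ be non-zero of degree at most $\Delta$. Then every irreducible component of
$$ \mathcal{Y} = \left\lbrace \mathbf{u} \in \K^g \mid P_j \left( (u_1 + \beta_j)^D, \ldots, (u_g + \beta_j)^D \right) = 0, \textrm{ for } j = 1,2, \ldots, s \right\rbrace $$
lies in a hyperplane $u_i = \alpha$, with $\alpha \in \K$, or in a hyperplane $u_i = u_{i^\prime}$, with $i \neq i^\prime$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th independence}]
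Let $\beta_j$ and $P_j$ be the images of $\beta$ and $P$ under the $j$th power of the Frobenius automorphism of $\F_q$. If $\mathbf{u} \in \F_p^g$ makes the expression in the theorem vanish, then $\mathbf{u} \in \mathcal{Y}$ by conjugation. By (D3), $\mathcal{Y}$ has at most $(D \Delta)^g \leq D^{2g}$ components. For each component lying in a hyperplane $u_i = \alpha$, choose one such $\alpha$, and put it in $\mathcal{E}$ if it belongs to $\F_p$. By Proposition \ref{prop components}, every point of $\mathcal{Y} \cap \F_p^g$ has two equal coordinates or a coordinate in $\mathcal{E}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop components}} \label{subsec proof}

Set
$$ H = g(g+1), \qquad \kappa = 4H^2, \qquad \delta_0 = (\kappa \Delta^{g+1})^{2^H}. $$
We choose $c \geq H + 2g + 2$ so that $\Delta^c > H! (2 \kappa \delta_0)^H$ for all $\Delta \geq 2$. Then (\ref{eq hypotheses}) gives
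\begin{equation}
D > H! (2 \kappa \delta_0)^H \quad \textrm{and} \quad p > D^{H + 2g + 2}. \label{eq sizes}
\end{equation}

Assume that a component $\mathcal{X}$ of $\mathcal{Y}$ lies in none of the stated hyperplanes. Then $u_1, u_2, \ldots, u_g$ are distinct non-constant elements of $F = \K(\mathcal{X})$, and $\deg(\mathcal{X}) \leq D^{2g}$. By Item 2 in Lemma \ref{lemma valuations}, each $du_i$ is non-zero. Since $F$ is infinite, there is a $\K$-derivation $\partial$ of $F$ with $\partial u_i \neq 0$ for all $i$.

We first select shifts that have no multiplicative relations.

\begin{lemma} \label{lemma shifts}
There is a set $J$ of $g+1$ indices such that the $H$ functions $\partial u_i/(u_i + \beta_j)$, for $1 \leq i \leq g$ and $j \in J$, are linearly independent over $\K$.
\end{lemma}
\begin{proof}
We choose the indices one at a time. Let $f_1, f_2, \ldots, f_B$ be the independent functions obtained so far, where $0 \leq B \leq g^2$. For $\lambda \in \K$, put $\varphi_i(\lambda) = \partial u_i/(u_i + \lambda)$. Call $\lambda$ \textit{good} if $f_1, \ldots, f_B, \varphi_1(\lambda), \ldots, \varphi_g(\lambda)$ are linearly independent.

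We start by finding one good value. Let $S$ be the finite set of zeros and poles of the non-zero functions $f_k$, $\partial u_i$ and $u_i - u_{i^\prime}$, for $i \neq i^\prime$. For a given $i$, a valuation is a zero of $u_i + \lambda$ for at most one $\lambda$. Hence there is $\lambda_0$ such that each $u_i + \lambda_0$ has a zero $v_i \notin S$. At $v_i$, the function $\varphi_i(\lambda_0)$ has a pole. The $f_k$ are regular there, and so is $\varphi_{i^\prime}(\lambda_0)$ for $i^\prime \neq i$, because $u_{i^\prime} + \lambda_0 = (u_{i^\prime} - u_i) + (u_i + \lambda_0)$ is a unit. Thus $\lambda_0$ is good.

Consequently, there are $B + g$ points $x \in \mathcal{X}$, at which all $f_k$ and $\partial u_i$ are regular and no $u_i + \lambda_0$ vanishes, where the evaluation matrix of these $B+g$ functions is invertible. Keep the points and let $\lambda$ vary. The polynomial
$$ \Pi(\lambda) = \prod_{i,x} (u_i(x) + \lambda) $$
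has degree $g(B+g)$. Its product with the determinant of the evaluation matrix is a non-zero polynomial of no larger degree. Every $\lambda$ that is a root of neither is good. So at most $2g(B+g) \leq 4g^3 < s$ values are not good, and some $\beta_j$ is good. Such a $j$ is necessarily new.
\end{proof}

Denote by $w_1, w_2, \ldots, w_H$ the polynomials $u_i + \beta_j$, for $1 \leq i \leq g$ and $j \in J$. We have that
\begin{equation}
w_1^{a_1} w_2^{a_2} \cdots w_H^{a_H} \textrm{ is not constant on } \mathcal{X}, \textrm{ for all } \mathbf{a} \in \mathbb{Z}^H \setminus \{ \mathbf{0} \}. \label{eq mult indep}
\end{equation}
Indeed, a root of a constant is constant, so we may assume that the $a_k$ have no common factor. Then the relation $\sum_k a_k \partial w_k/w_k = 0$ would contradict Lemma \ref{lemma shifts}.

We identify $\mathcal{X}$ with its image in $\K^{g+H}$ under $\mathbf{u} \mapsto (\mathbf{u}, w_1^D, w_2^D, \ldots, w_H^D)$, and we call the new coordinates $z_1, z_2, \ldots, z_H$. The degree of this image may be very large. We next enclose it in a variety of small degree that cannot be distinguished from it by polynomials of small degree.

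\begin{lemma} \label{lemma hull}
There is an irreducible closed set $\mathcal{V} \subseteq \K^{g+H}$ containing $\mathcal{X}$, of dimension $d < H$ and degree $\delta \leq \delta_0$, such that every polynomial of degree at most $\kappa \delta$ that vanishes on $\mathcal{X}$ also vanishes on $\mathcal{V}$.
\end{lemma}
\begin{proof}
The equations $P_j = 0$, for $j \in J$, involve disjoint groups of $g$ coordinates $z_k$. They define a set containing $\mathcal{X}$, of degree at most $\Delta^{g+1}$ and dimension $g + (g+1)(g-1) = H - 1$. Start with a component $\mathcal{V}$ of this set that contains $\mathcal{X}$.

If a polynomial of degree at most $\kappa \deg(\mathcal{V})$ vanishes on $\mathcal{X}$ but not on $\mathcal{V}$, intersect $\mathcal{V}$ with its zero set and keep a component containing $\mathcal{X}$. The dimension drops and, by (D1), the quantity $\kappa \deg(\mathcal{V})$ is at most squared. The process stops after fewer than $H$ steps.
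\end{proof}

Consider the following closed differential forms on $\mathcal{V}$:
$$ \omega_k = \frac{dz_k}{z_k} - D \frac{dw_k}{w_k}, \qquad k = 1,2, \ldots, H. $$
They are linearly dependent over $\K(\mathcal{V})$, since $d < H$. The next lemma follows the argument of Ax \cite{ax}, with $\mathcal{X}$ in the role of a generic point of $\mathcal{V}$.

\begin{lemma} \label{lemma constant relation}
The forms $\omega_1, \omega_2, \ldots, \omega_H$ are linearly dependent over $\K$.
\end{lemma}
\begin{proof}
Let $\mathcal{O}$ be the local ring of $\mathcal{V}$ along $\mathcal{X}$, whose residue field is $F$, and let $\Omega$ be its module of differentials over $\K$. By Lemma \ref{lemma hull}, a polynomial of degree at most $\kappa \delta$ that is non-zero on $\mathcal{V}$ is a unit of $\mathcal{O}$.

Choose a transcendence basis $x_1, x_2, \ldots, x_d$ of $\K(\mathcal{V})$ among the coordinates. By (D2), every other coordinate $y$ satisfies on $\mathcal{V}$ an irreducible equation $G_y(x_1, \ldots, x_d, y) = 0$ of degree at most $\delta < p$. Hence $\partial G_y/\partial y$ is non-zero on $\mathcal{V}$, and so it is a unit of $\mathcal{O}$. It follows that $dx_1, dx_2, \ldots, dx_d$ generate $\Omega$. They form a basis over $\K(\mathcal{V})$, so they are also a basis of $\Omega$ over $\mathcal{O}$.

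Let $G = \prod_k z_k w_k \prod_y \partial G_y/\partial y$, which is a unit of $\mathcal{O}$. Then
$$ G \omega_k = \sum_{i=1}^d A_{k,i} \, dx_i, $$
for polynomials $A_{k,i}$ of degree at most $2H + (g+H)\delta \leq 4H\delta$.

After reordering, assume that $\omega_1, \ldots, \omega_h$ are independent over $\K(\mathcal{V})$ and that
\begin{equation}
\omega_{h+1} = c_1 \omega_1 + c_2 \omega_2 + \cdots + c_h \omega_h. \label{eq relation}
\end{equation}
If $h = 0$, we are done. Otherwise, Cramer's rule gives $c_k = B_k/B_0$, where $B_0, B_1, \ldots, B_h$ are, up to sign, $h \times h$ minors of $(A_{k,i})$, and $B_0$ is a minor of the first $h$ rows that is non-zero on $\mathcal{V}$. These minors have degree at most $\kappa \delta$. Therefore $B_0$ is a unit of $\mathcal{O}$, each $c_k$ lies in $\mathcal{O}$, and $\omega_1, \ldots, \omega_h$ remain independent in $\Omega \otimes_{\mathcal{O}} F$.

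The exterior derivative of (\ref{eq relation}) is $\sum_{k=1}^h dc_k \wedge \omega_k = 0$. Let $\partial^\prime$ be any $\K$-derivation of $F$. Composed with the reduction $\mathcal{O} \longrightarrow F$, it defines a linear functional on $\Omega \otimes_{\mathcal{O}} F$. This functional kills every $\omega_k$, because $z_k = w_k^D$ in $F$. Contracting with it, we obtain
$$ \sum_{k=1}^h \partial^\prime(\overline{c}_k) \, \omega_k = 0 \quad \textrm{in } \Omega \otimes_{\mathcal{O}} F, $$
where $\overline{c}_k \in F$ is the residue of $c_k$. Hence $\partial^\prime (\overline{c}_k) = 0$ for all $\partial^\prime$, that is, $d\overline{c}_k = 0$.

As a function on the original $\mathcal{X} \subseteq \K^g$, the residue $\overline{c}_k$ is a quotient of polynomials of degree at most $\kappa \delta D$. By (\ref{eq sizes}), it holds that $2 \kappa \delta D \cdot D^{2g} < p$. So $\overline{c}_k$ is a constant $\gamma_k \in \K$, by Item 2 in Lemma \ref{lemma valuations}. Finally, $B_k - \gamma_k B_0$ vanishes on $\mathcal{X}$, hence on $\mathcal{V}$ by Lemma \ref{lemma hull}. Thus $c_k = \gamma_k$.
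\end{proof}

We may now reach a contradiction by taking residues.

\begin{proof}[Proof of Proposition \ref{prop components}]
By Lemma \ref{lemma constant relation} and Item 3 in Lemma \ref{lemma valuations}, there is a non-zero $\boldsymbol{\gamma} \in \K^H$ such that
\begin{equation}
\sum_{k=1}^H \gamma_k \left( v(z_k) - D v(w_k) \right) = 0 \quad \textrm{in } \K, \label{eq residues}
\end{equation}
for every valuation $v$ of $\mathcal{V}$. By (\ref{eq mult indep}), no non-trivial monomial in the $w_k$ is constant on $\mathcal{V}$. So there are valuations $v_1, v_2, \ldots, v_H$ of $\mathcal{V}$ for which the integer $\det(v_i(w_k))$ is non-zero. Then
$$ f(T) = \det \left( v_i(z_k) - T v_i(w_k) \right) \in \mathbb{Z}[T] $$
has degree $H$. By Item 1 in Lemma \ref{lemma valuations}, the absolute values of its coefficients add up to at most $H!(2\delta)^H < D$. Therefore $0 < |f(D)| < D^{H+1} < p$. Hence $f(D)$ is non-zero in $\K$, which contradicts (\ref{eq residues}).
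\end{proof}

\section{Lists of constant size} \label{sec constant}

In this section, we show that unions of generic subcodes of $\mathcal{R}$ have small lists (Subsection \ref{subsec generic}), and we then replace the generic parameters by functions of the message (Subsection \ref{subsec explicit}).

Fix a list size $L \geq 1$, and set
$$ g = L+1, \qquad e = \lfloor M/g \rfloor + 1, \qquad W = g^3 N. $$
We assume that $N > e$, since otherwise the rate claimed below is negative, and that $p > g^2 M$. We fix a linear isomorphism ${\rm Enc} : \K^{N-e} \times \K^e \longrightarrow \overline{\mathcal{R}}$ defined over $\F_q$, namely the one given by the Reed-Solomon encoders.

\subsection{Generic subcodes} \label{subsec generic}

For $\mathbf{y} \in \K^{N-e}$, let $\mu(\mathbf{y}) \in \K^W$ be the column vector with entries
$$ \left( y_1 + \alpha y_2 + \cdots + \alpha^{N-e-1} y_{N-e} \right)^j, $$
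for $\alpha = 1,2, \ldots, g^2N$ and $j = 0,1, \ldots, g-1$.

\begin{lemma} \label{lemma vandermonde}
The images under $\mu$ of at most $g$ distinct vectors are linearly independent.
\end{lemma}
\begin{proof}
For two distinct vectors, the linear form above takes equal values for fewer than $N$ choices of $\alpha$. So some $\alpha$ separates all the given vectors, and the corresponding entries form a Vandermonde matrix.
\end{proof}

For a matrix $Z \in \K^{e \times W}$, we define
$$ X_Z(\mathbf{y}) = {\rm Enc}(\mathbf{y}, Z \mu(\mathbf{y})) \in \overline{\mathcal{R}}. $$
Set also $\nu = M + g(N-e) + geW$ and $\Delta_0 = g^g (gM)^\nu$.

\begin{proposition} \label{prop generic}
There is a non-zero polynomial $Q$ over $\F_q$, of degree at most $\Delta_0$ in the entries of $g$ matrices of size $e \times W$, with the following property. If $Z_1, Z_2, \ldots, Z_g \in \F_q^{e \times W}$ and $Q(Z_1, Z_2, \ldots, Z_g) \neq 0$, then for every word $Y$, at most $L$ pairs $(j, \mathbf{y})$ satisfy $\wt(Y - X_{Z_j}(\mathbf{y})) \leq t$.
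\end{proposition}
\begin{proof}
For each map $\pi$ from $\{ 1,2, \ldots, g \}$ to itself, let $\mathcal{S}_\pi \subseteq \K^\nu$ be the set of tuples $(Y, \mathbf{y}_1, \ldots, \mathbf{y}_g, Z_1, \ldots, Z_g)$ such that
$$ Y - X_{Z_{\pi(i)}}(\mathbf{y}_i) \in \mathcal{B}, \quad \textrm{for } i = 1,2, \ldots, g. $$
It is defined by equations of degree at most $g(t+1) \leq gM$, so $\deg(\mathcal{S}_\pi) \leq (gM)^\nu$ by (D3). Let $\mathcal{U}_\pi \subseteq \mathcal{S}_\pi$ be the open subset where the $g$ pairs $(\pi(i), \mathbf{y}_i)$ are distinct. Its closure is a union of components of $\mathcal{S}_\pi$.

Sending a tuple to $Y$ and its $g$ codewords maps $\mathcal{U}_\pi$ into
$$ \left\lbrace (Y, X^{(1)}, \ldots, X^{(g)}) \mid X^{(i)} \in \overline{\mathcal{R}} \textrm{ and } Y - X^{(i)} \in \mathcal{B}, \textrm{ for all } i \right\rbrace . $$
This set has dimension at most $M$, since its fibers over $Y$ are finite by Proposition \ref{prop finite}. Each of its points determines the vectors $\mathbf{y}_i$ and the values $Z_{\pi(i)} \mu(\mathbf{y}_i)$. On $\mathcal{U}_\pi$, these values are $ge$ independent linear conditions on $(Z_1, \ldots, Z_g)$, by Lemma \ref{lemma vandermonde}. Hence
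$$ \dim(\mathcal{U}_\pi) \leq M + geW - ge < geW. $$

Let $\Sigma \subseteq \K^{geW}$ be the closure of the union of the projections of the sets $\mathcal{U}_\pi$ to the coordinates $(Z_1, \ldots, Z_g)$. It is a proper subset, of degree at most $\Delta_0$ by (D2). By (D4), a non-zero polynomial over $\K$ of degree at most $\Delta_0$ vanishes on $\Sigma$. Write it as $\sum_k \xi_k Q_k$, where the $\xi_k \in \K$ are linearly independent over $\F_q$ and the $Q_k$ are non-zero polynomials over $\F_q$. Then $Q = Q_1$ vanishes at all $\F_q$-rational points of $\Sigma$, which is the desired property.
\end{proof}

\subsection{The explicit construction} \label{subsec explicit}

With $c = c(g)$ as in Theorem \ref{th independence}, set
$$ \Delta = (\Delta_0 + 1)^{eW} \quad \textrm{and} \quad D = \Delta^c. $$
For $\theta \in \F_q$, let $Z(\theta) \in \F_q^{e \times W}$ be the matrix whose entries, read row by row, are $\theta^{(\Delta_0+1)^j}$, for $j = 0,1, \ldots, eW - 1$. This is Kronecker's substitution.

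\begin{definition}[\textbf{Self-seeded diagonal codes}] \label{def code}
Let $\F_q = \F_p(\beta)$. We define
$$ \mathcal{C}_L = \left\lbrace {\rm Enc} \left( \mathbf{y}, \, Z \! \left( (y_1 + \beta)^D \right) \mu(\mathbf{y}) \right) \mid \mathbf{y} \in \F_p \times \F_q^{N-e-1} \right\rbrace \subseteq \mathcal{R}. $$
We call $y_1 \in \F_p$ the seed of the codeword.
\end{definition}

Observe that the definition involves no search, and that it does not depend on the polynomial $Q$. We may now state the main result.

\begin{theorem} \label{th main}
For every $L \geq 1$, there is a constant $K_L$ such that the following hold whenever $q = p^s$, with $p \geq 2^{K_L M^5}$ and $s > 4(L+1)^3$:
\begin{enumerate}
\item
Given $\F_q$ as $\F_p(\beta)$, the code $\mathcal{C}_L$ is encodable in deterministic time polynomial in $M$ and $\log q$.
\item
Its rate is at least $(1-\rho)(1-b\rho) - \frac{1}{L+1} - \frac{2}{M}$.
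\item
It is $(t, 4^M)$-list decodable.
\item
There is a set $\mathcal{E} \subseteq \F_p$, with $|\mathcal{E}| \leq \sqrt{p}$, such that the codewords with seed outside $\mathcal{E}$ form a $(t,L)$-list decodable code $\mathcal{C}_L^*$. In particular, $|\mathcal{C}_L^*| \geq (1 - p^{-1/2}) |\mathcal{C}_L|$.
\end{enumerate}
\end{theorem}
\begin{proof}
For fixed $L$, both $eW$ and $\nu$ are $O(M^2)$. Hence $\log \Delta_0 = O(M^2 \log (2M))$ and $\log D = O(M^5)$. We choose $K_L$ so that the hypothesis on $p$ implies that
$$ p > \max \{ D^c, D^{4g}, 4g^2M \}. $$

All exponents in Definition \ref{def code} have polynomially many bits, so Item 1 follows by repeated squaring. Distinct vectors $\mathbf{y}$ give distinct codewords, so $|\mathcal{C}_L| \geq q^{N-e-1}$, and Item 2 follows. Item 3 holds by Theorem \ref{th worst case}, since $\mathcal{C}_L \subseteq \mathcal{R}$.

For Item 4, take $Q$ as in Proposition \ref{prop generic}, and define
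$$ P(T_1, T_2, \ldots, T_g) = Q(Z(T_1), Z(T_2), \ldots, Z(T_g)). $$
By the uniqueness of expansions in base $\Delta_0 + 1$, distinct monomials of $Q$ give distinct monomials of $P$. Thus $P \neq 0$, and $\deg(P) \leq \Delta$. Let $\mathcal{E}$ be the set given by Theorem \ref{th independence}, which satisfies $|\mathcal{E}| \leq D^{2g} \leq \sqrt{p}$.

Assume that $g = L+1$ distinct codewords of $\mathcal{C}_L^*$ lie within distance $t$ of a word $Y$. Since $p - \sqrt{p} \geq g$, we may choose distinct $u_1, u_2, \ldots, u_g \in \F_p \setminus \mathcal{E}$ that include all their seeds. Put $Z_j = Z((u_j + \beta)^D)$. By Theorem \ref{th independence}, we have that $Q(Z_1, Z_2, \ldots, Z_g) \neq 0$. However, the codewords give $L+1$ distinct pairs $(j, \mathbf{y})$ with $\wt(Y - X_{Z_j}(\mathbf{y})) \leq t$. This contradicts Proposition \ref{prop generic}.
\end{proof}

In terms of communication, we obtain the following.

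\begin{corollary} \label{cor coding}
Under the hypotheses of Theorem \ref{th main}, there is a deterministic decoder for $\mathcal{C}_L$ that outputs at most $L$ codewords and has the following property. Fix any message $(y_2, \ldots, y_{N-e}) \in \F_q^{N-e-1}$, and choose the seed $y_1 \in \F_p$ uniformly. With probability at least $1 - p^{-1/2}$, the transmitted codeword is in the output for every error of sum-rank weight at most $t$. The same holds for the deterministic encoder of $\mathcal{C}_L$ and a uniformly chosen message.
\end{corollary}
\begin{proof}
Output the codewords of $\mathcal{C}_L^*$ within distance $t$ of the received word. This succeeds whenever $y_1 \notin \mathcal{E}$.
\end{proof}

The decoder is not told the seed, whereas the error may depend on it. In the case $\ell = 1$ and $m = n$, we obtain square rank-metric codes of rate $(1-\rho)^2 - \varepsilon$ with lists of size $O(1/\varepsilon)$, for every $\rho < 1$, as for the random codes in \cite{ding}. The term $(1-\rho)^2$ cannot be increased, by Proposition \ref{prop converse} applied to $\mathcal{C}_L^*$.

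\begin{remark}
The decoder in Corollary \ref{cor coding} is an exhaustive search, and we have no efficient test of membership in $\mathcal{E}$. Exhibiting one seed outside $\mathcal{E}$ would give an explicit $(t,L)$-list decodable code of essentially the same rate, with no exceptional codewords. We leave this as an open problem, together with the extension of Theorem \ref{th main} to small characteristic.
\end{remark}

\footnotesize

\normalsize

\appendix

\section{Diagonal codes over fields of constant size} \label{app}

In this appendix, we remove the condition $q \geq \ell n$ from Theorem \ref{th worst case}, at a small cost in rate, by placing algebraic geometry codes on the diagonals.

\begin{proposition}
Assume that there is a smooth projective absolutely irreducible curve over $\F_q$, of genus $\gamma$, with more than $\ell n$ rational points. Then there is a $(t, 4^M)$-list decodable diagonal code of dimension at least $N - (m+n)\gamma$.
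\end{proposition}
\begin{proof}
If $\ell d_k > t$, let $\mathcal{H}_k$ be a one-point code of length $\ell d_k$ whose divisor has degree $\ell d_k - t - 1$. Its minimum distance exceeds $t$, and its dimension is at least $\ell d_k - t - \gamma$. Otherwise, let $\mathcal{H}_k = \{ \mathbf{0} \}$. There are fewer than $m+n$ diagonals, which gives the dimension. The list size follows from Proposition \ref{prop finite} and Lemma \ref{lemma diagonal}.
\end{proof}

Let $q$ be a fixed square, $\ell = 1$ and $m = n$. The curves in \cite{gs} have asymptotically $\sqrt{q} - 1$ rational points per unit of genus, and their one-point codes can be constructed in polynomial time \cite{shum}. Hence, for infinitely many $n$, we obtain explicit linear codes of $n \times n$ matrices with rate at least
$$ (1-\rho)^2 - \frac{2}{\sqrt{q} - 1} - o(1), $$
whose lists at radius $\rho n$ have size at most $q^{2n^2/\log_2 q}$. Both the gap to capacity and the normalized exponent of the list size tend to zero as $q$ grows.

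\end{document}
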